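\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{pro}[lem]{\bf Proposition}
\newtheorem{thm}[lem]{\bf Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Inflection points of the Khintchine and Lyapunov spectra]
{On the inflection points of the Khintchine spectrum and the Lyapunov spectrum of continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11K55, 28A80, 37D35}
\keywords{Continued fraction, Hausdorff dimension, pressure function, inflection point}

\begin{abstract}
Let $t(\xi)$ be the Hausdorff dimension of the set of numbers $x=[a_1,a_2,\cdots]$ for which $\frac1n\sum_{j\le n}\log a_j$ tends to $\xi$. Fan, Liao, Wang and Wu proved that this function, the Khintchine spectrum, is neither concave nor convex. We prove that it has exactly one inflection point: it is strictly concave up to a point lying to the right of its maximum, and strictly convex afterwards. The same holds for the Lyapunov spectrum of the Gauss map. The main step is to find the sign of certain third derivatives of the pressure function. The proofs use no computer calculation.
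\end{abstract}

\maketitle

\section{Introduction and Statements}

Let $T(x)=1/x \pmod 1$ be the Gauss map, and let $x=[a_1(x),a_2(x),\cdots]$ be the continued fraction expansion of an irrational $x\in(0,1)$. The {\it Khintchine exponent} and the {\it Lyapunov exponent} of $x$ are the limits
\[
\gamma(x)=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\log a_j(x),\qquad
\lambda(x)=\lim_{n\to\infty}\frac1n\log|(T^n)'(x)|.
\]
Their Lebesgue almost sure values are $\xi_0=\log(2.6854\ldots)=0.9878\ldots$ and $\lambda_0=\pi^2/(6\log2)$. Their least values are $0$ and $\gamma_0=2\log\frac{1+\sqrt5}2$. The {\it Khintchine spectrum} and the {\it Lyapunov spectrum} are the Hausdorff dimensions
\[
t(\xi)=\dim\{x:\gamma(x)=\xi\},\qquad \tilde t(\beta)=\dim\{x:\lambda(x)=\beta\}.
\]

The Lyapunov spectrum was studied by M. Pollicott and H. Weiss \cite{PW} (1999) and by M. Kesseb\"ohmer and B. Stratmann \cite{KS} (2007). A.-H. Fan, L.-M. Liao, B.-W. Wang and J. Wu \cite[Theorems 1.2 and 1.3]{FLWW} (2009) showed that each spectrum is analytic, increases to the value $1$, and then decreases to $1/2$. They also showed that its second derivative is negative at the maximum and positive at some later point. So each spectrum has at least one inflection point. The dimension formulas have since been extended to general maps with countably many branches \cite{FJLR,IJ}.

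The number of inflection points depends on the map. G. Iommi \cite{Io} showed that, for maps like the Gauss map, the Lyapunov spectrum has none to the left of its maximum. G. Iommi and J. Kiwi \cite{IK} found non-concave Lyapunov spectra for maps with two branches. O. Jenkinson, M. Pollicott and P. Vytnova \cite{JPV} proved that two linear branches give at most two inflection points, whereas countably many linear branches can give infinitely many (see also L. Ma \cite{Ma}). The work closest to ours is that of X.-J. Wang \cite{Wa} (2024). It proves uniqueness of the inflection point for a piecewise linear analogue of $T$, whose spectrum is an elementary function. It also points out that uniqueness had not been proved for continued fractions, where the pressure has no closed form.

In the present paper we settle this question for both spectra. On the half-plane $D=\{(t,q):2t-q>1\}$ define the pressure
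\[
P(t,q)=\lim_{n\to\infty}\frac1n\log\sum_{a_1,\dots,a_n\ge1}(a_1\cdots a_n)^q\,Q_n^{-2t},
\]
where $Q_n$ is the denominator of $[a_1,\cdots,a_n]$. By \cite{FLWW}, for $\xi>0$ the dimension $t(\xi)$ is the first coordinate of the unique solution $(t(\xi),q(\xi))$ of
\begin{equation}\label{system}
P(t,q)=q\xi,\qquad P_q(t,q)=\xi.
\end{equation}

\begin{thm}\label{thm-K}
There is a number $\xi_*>\xi_0$ such that:\\
\indent {\rm 1)} $t''(\xi)<0$ for all $0<\xi<\xi_*$;\\
\indent {\rm 2)} $t''(\xi_*)=0$ and $t'''(\xi_*)>0$;\\
\indent {\rm 3)} $t''(\xi)>0$ for all $\xi>\xi_*$.
\end{thm}

\begin{thm}\label{thm-L}
There is a number $\beta_*>\lambda_0$ such that:\\
\indent {\rm 1)} $\tilde t''(\beta)<0$ for all $\gamma_0<\beta<\beta_*$;\\
\indent {\rm 2)} $\tilde t''(\beta_*)=0$ and $\tilde t'''(\beta_*)>0$;\\
\indent {\rm 3)} $\tilde t''(\beta)>0$ for all $\beta>\beta_*$.
\end{thm}

Both theorems rest on one inequality for the pressure. Put
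\[
D_+=\{(t,q)\in D: t\le1,\ q\ge0\},\qquad
\partial_\theta=(1-\theta)\frac{\partial}{\partial q}-\frac\theta2\,\frac{\partial}{\partial t}.
\]

\begin{thm}\label{thm-P}
We have $\partial_\theta^3P(t,q)>0$ for all $(t,q)\in D_+$ and all $\theta\in[4/9,1]$.
\end{thm}

At a zero of $t''$, the sign of $t'''$ is that of $\partial_\theta^3P$ for a certain $\theta$. We shall see that the parameters then lie in the range of Theorem \ref{thm-P}, so that $t''$ can only cross zero upwards. The constant $4/9$ suffices for this purpose, and we do not claim that it is optimal.

The idea behind Theorem \ref{thm-P} is that $\partial_\theta^3P$ is an asymptotic third cumulant. The logarithm of a single partial quotient is roughly exponentially distributed, so its third cumulant is positive. We must show that the dependence between partial quotients cannot change this sign anywhere in $D_+$. We borrow three tools: the hazard rate identity of B. Efron and I. Johnstone \cite{EJ}, E. Wirsing's positive operator on derivatives \cite{Wi}, and M. Iosifescu's contraction of the variation (see \cite[Chapter 2]{IKr}). The last two come from the Gauss--Kuzmin problem, which is the case $(t,q)=(1,0)$.

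Section 2 contains known facts and some identities for moments. In Section 3 we express the derivatives of $P$ through a Markov chain and estimate its transition probabilities. Theorems \ref{thm-P}, \ref{thm-K} and \ref{thm-L} are proved in Sections 4, 5 and 6 respectively.

\section{Preliminary}

The words increasing and decreasing are used in the wide sense. We write $\phi^\pm=\max(\pm\phi,0)$.

\subsection{Known facts on the pressure}

\begin{pro}[{\cite[Sections 4--6]{FLWW}}]\label{known}\

{\rm (i)} $P$ is analytic on $D$, its Hessian is positive definite, and $P(1,0)=0$. For each $(t,q)$ there is a $T$-invariant probability measure $\mu_{t,q}$ with
\[
\partial_0P=\int\log a_1\,d\mu_{t,q}>0,\qquad \partial_1P=\frac12\int\log|T'|\,d\mu_{t,q}.
\]

{\rm (ii)} $t(\xi)$ and $q(\xi)$ are analytic on $(0,\infty)$, $0<t(\xi)\le1$, and $q(\xi)$ has the sign of $\xi-\xi_0$. The function $t''$ takes both signs.

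{\rm (iii)} Let $p(t)=P(t,0)$. Then $-p'$ maps $(1/2,\infty)$ bijectively onto $(\gamma_0,\infty)$, and $-p'(1)=\lambda_0$. If $\beta=-p'(t)$, then $\tilde t(\beta)=t+p(t)/\beta$. The function $\tilde t''$ takes both signs.
\end{pro}

From (i), and by keeping only the term $a_1=\cdots=a_n=1$ in the definition of $P$, we get
\begin{equation}\label{trivial}
\partial_1P\ge\max(\partial_0P,\ \gamma_0/2),\qquad P(t,q)\ge-t\gamma_0.
\end{equation}

\subsection{Conditional moments}

Let $a$ be a random positive integer with $p_n=\mathbb P(a=n)>0$, and suppose that $p_n=O(n^{-1-\eps})$ for some $\eps>0$. We identify a sequence $(\phi_n)$ with the random variable $\phi=\phi_a$. All our sequences grow at most like a power of $\log n$. The symbols $\E_n$, $\Var_n$, $\Cov_n$ and $\kappa_n$ denote the mean, variance, covariance and third central moment conditional on $a\ge n$. Put
\[
r_n=\frac{\mathbb P(a>n)}{p_n},\qquad \Delta\phi_n=\phi_{n+1}-\phi_n,
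\]
\[
\check\phi_n=\E_n\phi-\phi_n,\qquad \hat\phi_n=\E_{n+1}\phi-\phi_n=\Delta\phi_n+\check\phi_{n+1}.
\]
Part (ii) below is a discrete form of the identity of \cite{EJ}.

\begin{lem}\label{moments}\

{\rm (i)} If $\Delta\phi_n=O(1/n)$, then $\E_n[\phi-r\Delta\phi]=\phi_n$.

{\rm (ii)} $\Cov_n(\phi,\psi)=\E_n[\hat\phi\,\check\psi]$.

{\rm (iii)} If $\check\phi\ge0$, then $\kappa_n(\phi)\ge\E_n\big[\check\phi\,(3\Var_{a+1}\phi-\check\phi^2)\big]$.

{\rm (iv)} If $0\le\phi\le1$ and $0\le\psi\le1$, then $\Cov(\phi,\psi)\le\E\phi\,(1-\E\phi)$.
\end{lem}

\begin{proof}
For (i), sum the identity
$p_j(\phi_j-r_j\Delta\phi_j)=\mathbb P(a\ge j)\phi_j-\mathbb P(a>j)\phi_{j+1}$
over $j\ge n$. Next let $\pi=\mathbb P(a=n\mid a\ge n)$, so that $\check\phi_n=(1-\pi)\hat\phi_n$. Separating the events $a=n$ and $a>n$ gives
\begin{align*}
\Cov_n(\phi,\psi)&=(1-\pi)\Cov_{n+1}(\phi,\psi)+\pi\hat\phi_n\check\psi_n,\\
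\kappa_n(\phi)&=(1-\pi)\kappa_{n+1}(\phi)+\pi\check\phi_n\big(3\Var_{n+1}\phi-(1-2\pi)\hat\phi_n^2\big).
\end{align*}
Iterating, and using $1-2\pi\le(1-\pi)^2$, we obtain (ii) and (iii). For (iv), note that $\Cov(\phi,\psi)\le\E(\phi-\E\phi)^+$ and $(\phi-\E\phi)^+\le\phi\,(1-\E\phi)$.
\end{proof}

We also use Chebyshev's association inequality: two decreasing sequences have non-negative covariance. Equivalently, multiplying a distribution by an increasing weight lowers the mean of a decreasing function.

\section{Ruelle operator and partial quotients}

\subsection{Derivatives of the pressure}

Let $(t,q)\in D$ with $t>0$, and consider the Ruelle operator
\[
\mathcal L\phi(x)=\sum_{n\ge1}\frac{n^q}{(n+x)^{2t}}\,\phi\Big(\frac1{n+x}\Big),\qquad x\in[0,1].
\]
We need the following standard facts (see \cite{HMU}, \cite[Chapter 2]{MU} and \cite{May}). There is a positive function $h$ with $\mathcal Lh=e^Ph$ and $h(0)=1$. The operator $U\phi=\mathcal L(h\phi)/(e^Ph)$ preserves a probability measure $\mu$, and $U^n\phi\to\int\phi\,d\mu$ uniformly for every continuous $\phi$. Finally, $h$ is analytic in $(x,t,q)$. Indeed, $e^P$ is a simple eigenvalue of an analytic family of compact operators on the bounded holomorphic functions in the disc $|x-1|<3/2$.

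For $x\in[0,1]$ write
\[
z_n=n+x,\qquad y_n=\frac1{z_n},\qquad \chi_n=\frac12\Big(\frac1{z_n}+\frac1{z_n+1}\Big),\qquad \omega(x)=\frac1{1+x}.
\]
Put $g(z)=z^{-2t}h(1/z)$ and
\begin{equation}\label{chain}
p_n(x)=\frac{n^qg(z_n)}{\mathcal Lh(x)},\qquad k_n=-\frac{g'(z_n)}{g(z_n)},\qquad \eta=-\frac{h'}h.
\end{equation}
From now on the notation of \S2.2 refers to the law $(p_n(x))_{n\ge1}$, so all moments are functions of $x$. We have
\[
U\phi=\E\phi(y),\qquad \eta=\E k,\qquad p_n'=(\eta-k_n)p_n.
\]

Each $\mathcal L^n1$ is a positive combination of the functions $(1+xv)^{-2t}$, $v\in[0,1]$. Passing to the limit, $g(z)=\int(z+v)^{-2t}d\nu(v)$ for a probability measure $\nu$ on $[0,1]$. Thus $g$ is log-convex. Hence $k_n$ decreases with $n$, and $0<k_n\le2ty_n$.

For a continuous function $\psi$ with primitive $\Psi$, define, as in \cite{Wi},
\[
V\psi=-(U\Psi)'=\E[y^2\psi(y)]+\Cov(\Psi(y),k).
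\]
The operator $V$ is positive, by the association inequality.

Let $\partial=c_0\partial_0+c_1\partial_1$ with constant coefficients. Put $H=\log h$ and
\[
M_n=c_0\log n+c_1\log z_n+\partial H(y_n).
\]
We differentiate the identity $P+H(x)=\log\sum_n n^qz_n^{-2t}e^{H(y_n)}$ three times:
\begin{align}
\partial P+\partial H&=\E M,\label{d1}\\
\partial^2P+\partial^2H&=\Var M+U\partial^2H,\label{d2}\\
\partial^3P+\partial^3H&=\kappa_1(M)+3\Cov\big(M,\partial^2H(y)\big)+U\partial^3H.\label{d3}
\end{align}
In particular $\partial_0P=\int\E\log a\,d\mu$ and $\partial^2P=\int\Var M\,d\mu$.

\subsection{The difference of the two potentials}

The next lemma will give the concavity of $t(\xi)$ on $(0,\xi_0)$.

\begin{lem}\label{left}
If $(t,q)\in D$ and $0<t\le1$, then $(\partial_1-\partial_0)^2P<\partial_0P$.
\end{lem}

\begin{proof}
Take $\partial=\partial_1-\partial_0$ and $K=\partial H$. Differentiating (\ref{d1}) in $x$ gives
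\begin{equation}\label{K}
K'=G-VK',\qquad G=\E y-\Cov\big(\log(1+x/a),k\big).
\end{equation}
Let $\alpha=\eta/(2\omega)$. Since $k\le2y\le2\omega$, we have $\E y\ge\alpha\omega$. By Lemma \ref{moments}(iv), the covariance in (\ref{K}) lies between $0$ and $(2\log2)\,\alpha(1-\alpha)\omega$. Therefore
\begin{equation}\label{G}
-0.03\,\omega\le G\le\E y\le\omega.
\end{equation}
Next let $\alpha_1=(2+x)\,\E\frac1{z+1}$. The same lemma and $\frac1{2+x}\le\frac23\omega$ give
\[
V(\omega^2)=\E\frac1{(z+1)^2}+\Cov\Big(\frac1{z+1},k\Big)
\le\Big(\frac49\alpha_1+\frac43\alpha_1(1-\alpha_1)\Big)\omega^2\le\frac{16}{27}\omega^2.
\]
Since $\omega\le2\omega^2$, the numbers $s_\pm=\sup\,(K')^\pm/\omega^2$ satisfy $s_+\le2+\frac{16}{27}s_-$ and $s_-\le0.06+\frac{16}{27}s_+$. So $s_-\le1.92$, and (\ref{K}) yields
\[
-1.92\,\omega^2\le K'\le\omega+1.14\,\omega^2.
\]
For real $v\ge1$ put $M(v)=\log(1+x/v)+K(1/(v+x))$. Then
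\[
|M'(v)|\le\frac2{v(v+2)}+\frac{1.14}{(v+1)^2}.
\]
In $L^2([1,\infty),v\,dv)$ the two terms have norms $(\log3-\frac23)^{1/2}<0.658$ and $1.14/\sqrt{12}<0.33$. By the Cauchy--Schwarz inequality, $(M_n-M_1)^2\le0.98\log n$. Hence $\Var M\le0.98\,\E\log a$, and we integrate against $\mu$.
\end{proof}

\subsection{The transition probabilities on $D_+$}

Let $(t,q)\in D_+$ and put
\[
\eps=2t-q-1\in(0,1],\qquad\tau=1-\eps.
\]
Then $0\le q\le\tau$ and $\eps\le t$.

\begin{pro}\label{cone}
We have $\eps\omega\le\eta\le t\omega$. For all $x\in[0,1]$ and $n\ge1$,
\begin{gather}
2t\chi_n\le k_n\le\frac{2t}{z_n}-\frac{\eps}{z_n(z_n+1)},\label{k}\\
z_n\le\eps r_n\le\Big(z_n+\frac\tau2\Big)\Big(1+\frac{\tau(x+1/2)}n\Big),\label{r}\\
\frac\eps{z_n}\le\E_nk\le\frac t{z_n}\Big(1-\frac{\tau^2}{1+2\eps}\Big).\label{Ek}
\end{gather}
Moreover, if $0\le c\le1$ and $0<\varsigma\le z_n/(z_n+1)$, then
\begin{equation}\label{Ey}
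\E_n\Big[\frac1z+\frac c{z+1}\Big]\le\frac\eps{z_n}\cdot\frac{1+c\varsigma}{\eps+\varsigma}.
\end{equation}
\end{pro}

\begin{proof}
Let $h$ be, for the moment, any positive $C^1$ function with $\eps\omega\le-h'/h\le t\omega$, and define $p_n$ and $k_n$ by (\ref{chain}). We prove (\ref{k})--(\ref{Ey}) for such an $h$. This is enough. Indeed, $-(\mathcal Lh)'/\mathcal Lh=\E k$, so (\ref{Ek}) shows that $\mathcal L$ preserves this class of functions. The class contains $(1+x)^{-t}$, and hence, by uniform convergence of the normalized iterates, the eigenfunction.

The bounds (\ref{k}) follow from the definition of $g$. They hold for $-g'/g$ at every real $z\ge1$.

{\it Proof of} (\ref{r}). Integrating the upper bound in (\ref{k}) and using $q\ge0$, we get
\[
\frac{p_{n+1}}{p_n}\ge\frac{z_n}{z_n+1}\Big(\frac{z_n+1}{z_n+2}\Big)^{\eps}\ge\frac{z_n}{z_n+1+\eps}.
\]
Thus $z_np_n-z_{n+1}p_{n+1}\le\eps p_{n+1}$, and summing gives $z_n\le\eps r_n$.

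By the lower bound in (\ref{k}), $g(z)(z(z+1))^t$ is decreasing. Let $s=(1+\eps)/2$ and $u_n=(z_n(z_n+1))^{-s}$. For $j>n$ it follows that
\[
\frac{p_j}{p_n}\le\Big(\frac{\sqrt{z_n(z_n+1)}}n\Big)^q\,\frac{u_j}{u_n}\le\Big(1+\frac{\tau(x+1/2)}n\Big)\frac{u_j}{u_n}.
\]
As $s\le1$, the convexity of $\operatorname{artanh}$ on $[0,1)$ gives
\[
\frac{u_{n+1}}{u_n}=\Big(\frac{z_n}{z_n+2}\Big)^s\le\frac{z_n+1-s}{z_n+1+s}.
\]
This says that $\eps u_{n+1}\le(z_n+\frac\tau2)u_n-(z_{n+1}+\frac\tau2)u_{n+1}$. Summing gives the upper bound in (\ref{r}).

{\it Proof of} (\ref{Ey}). Lemma \ref{moments}(i) with $\phi=y$, together with (\ref{r}), gives $\E_n[\frac\eps z+\frac1{z+1}]\le\eps/z_n$. Now use that $(1+c\varsigma)/(\eps+\varsigma)$ decreases with $\varsigma$.

{\it Proof of} (\ref{Ek}). We have $k\le t\big(\frac{2-\eps}z+\frac\eps{z+1}\big)$. By (\ref{Ey}) with $\varsigma=1/2$, we get $\E_nk\le\frac t{z_n}\cdot\frac{\eps(4-\eps)}{1+2\eps}$, which is the upper bound.

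For the lower bound, put
\[
Z(z)=\sum_{j\ge0}(j+1)^q\big((z+j)(z+j+1)\big)^{-t}.
\]
The ratio of $p_{n+j}$ to the $j$-th term of $Z(z_n)$ decreases with $j$. Hence
\[
\E_nk\ge2t\,\E_n\chi\ge-Z'(z_n)/Z(z_n),
\]
and it suffices to show that $z^\eps Z(z)$ is decreasing. We have
\[
\Gamma(t)^2Z(z)=\int_0^\infty u^{\eps-1}e^{-zu}\,\Phi(u)\,du,\qquad\Phi(u)=u^{1+q}A(u)B(u),
\]
where $A(u)=\sum_{j\ge0}(j+1)^qe^{-ju}$ and $B(u)=\int_0^1e^{-uv}(v(1-v))^{t-1}dv$. After the substitution $u\mapsto u/z$, we see that it is enough for $\Phi$ to be increasing.

Since $(j+1)(j+2)^q\le(j+1+q)(j+1)^q$,
\[
-(e^u-1)A'(u)=\sum_{j\ge0}\big((j+1)(j+2)^q-j(j+1)^q\big)e^{-ju}\le(1+q)A(u).
\]
Also $\frac12+B'/B$ is the mean of $v\tanh(uv)$ for the density on $[0,\frac12]$ proportional to $\cosh(uv)(\frac14-v^2)^{t-1}$. The last factor is increasing. So $-B'/B$ is at most its value for $t=1$, which is $\frac1u-\frac1{e^u-1}$. Therefore $\Phi'/\Phi\ge q\big(\frac1u-\frac1{e^u-1}\big)\ge0$.
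\end{proof}

For $(t,q)=(1,0)$, the first assertion of the next lemma is Iosifescu's inequality.

\begin{lem}\label{BV}
Let $(t,q)\in D_+$. Then $\int_0^1V\psi\le\frac12\int_0^1\psi$ for every continuous $\psi\ge0$. If continuous functions $\psi,f$ satisfy $\psi=f-V\psi$, then for $0\le c\le1$,
\[
\int_0^1\psi^-\le\int_0^1\Big(\frac23f^++\frac43f^-\Big),\qquad
\int_0^c\psi^+\le\int_0^cf^++\int_0^1\Big(\frac13f^++\frac23f^-\Big).
\]
\end{lem}

\begin{proof}
Let $\phi_1=0$ and $\phi_n=(1-1/n)^q$ for $n\ge2$. Then $p_{n-1}(1)=p_n(0)\phi_n/h(1)$. Taking moments at $x=0$, we have $\E\phi=h(1)$, and $h(1)\ge1/2$ by Proposition \ref{cone}. With $\Psi(v)=\int_0^v\psi$, Lemma \ref{moments}(iv) gives
\[
\int_0^1V\psi=U\Psi(0)-U\Psi(1)=\frac{\Cov\big(\phi,\Psi(1)-\Psi(y)\big)}{h(1)}\le(1-h(1))\Psi(1).
\]
This proves the first assertion. The others follow by integrating $\psi^\pm\le f^\pm+V\psi^\mp$.
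\end{proof}

\section{Third derivative of the pressure: proof of Theorem \ref{thm-P}}

Fix $(t,q)\in D_+$ and $\theta\in[4/9,1]$. We rescale by $\eps$ and set
\[
R=\eps\,\partial_\theta H,\qquad S=\eps^2\partial_\theta^2H,
\]
\[
X_n^0=\eps\big((1-\theta)\log n+\theta\log z_n\big),\qquad X_n=X^0_n+R(y_n),
\]
\[
Y_n=X_n-\E X,\qquad v_n=\Var_nX,\qquad w_n=y_n^2R'(y_n).
\]
Thus $dX_n/dx=\eps\theta y_n-w_n$. By (\ref{d2}) and (\ref{d3}),
\begin{equation}\label{main}
S'=v_1'-VS',\qquad
\eps^3\partial_\theta^3P=\int\Big(\kappa_1(X)+3\Cov\big(X,S(y)\big)\Big)d\mu.
\end{equation}
We shall show that the integrand is positive at every $x\in[0,1]$. Throughout, we write
\[
b=0.08+0.35x,\qquad m=1.1+\frac x4,\qquad\rho=\frac{1+x}{2+x}\ge\frac12+\frac x6.
\]

\subsection{Conditional means}

\begin{lem}\label{X0}
We have $\check X_1^0\le m$, and $\check X^0_n\le1+b/n\le m$ for $n\ge2$.
\end{lem}

\begin{proof}
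First note that
\begin{equation}\label{incr}
\Delta X_1^0\le\eps\Big(0.7-\frac x8\Big),\qquad
\Delta X^0_n\le\eps\,\frac{n+1/2-x/3}{n(n+1)}\quad(n\ge2).
\end{equation}
Indeed, the left sides are decreasing in $\theta$ and convex in $x$, so we may take $\theta=4/9$ and $x\in\{0,1\}$. The first inequality is then numerical. The second follows from $n(n+1)\log\frac{n+1}n\le n+\frac12$ and $n(n+1)\log\frac{n+2}{n+1}\le n-\frac14$, both given by the trapezoid rule.

Let $c_1=m$ and $c_n=1+b/n$ for $n\ge2$. By Lemma \ref{moments}(i) with $\phi=X^0+c$, it suffices to show that $r_n(\Delta X_n^0+\Delta c_n)\le c_n$ for every $n$.

For $n\ge2$, by (\ref{r}) and (\ref{incr}), this follows from
\[
\Big(n+x+\frac\tau2\Big)\Big(n+\tau x+\frac\tau2\Big)\Big(n+\frac12-\frac x3-\frac b\eps\Big)\le n(n+1)(n+b).
\]
We may assume that the third factor is positive, and we bound the left side by the cube of the arithmetic mean. The cube root of the right side is at least $n-2+(12+6b)^{1/3}$, since the geometric mean is superadditive. So it is enough that
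\[
7.5+\tfrac53x-\eps(1+x)-b/\eps\le3(12+6b)^{1/3}.
\]
The left side is affine in $x$ and the right side is concave. At $x=0$ and $x=1$ the inequality follows from
\[
7.5-2\sqrt{0.08}<6.94<3\sqrt[3]{12.48},\qquad \tfrac{55}6-2\sqrt{0.86}<7.32<3\sqrt[3]{14.58}.
\]

For $n=1$, after multiplying by $4$, we need
\[
\Big(1+x+\frac\tau2\Big)\Big(1+\tau x+\frac\tau2\Big)\Big(2.8-\frac x2-\frac{0.24+0.3x}\eps\Big)\le4m.
\]
As before, it is enough that $5.8+1.5x-\eps(1+x)-(0.24+0.3x)/\eps\le3(4m)^{1/3}$ at $x=0$ and $x=1$. This follows from
\[
5.8-2\sqrt{0.24}<4.9<3\sqrt[3]{4.4},\qquad7.3-2\sqrt{1.08}<5.25<3\sqrt[3]{5.4}.\qedhere
\]
\end{proof}

Put $C=\eps\big(\frac94-(1-\theta)\eps\big)/(\eps+\frac12)$. Then
\begin{equation}\label{C}
C\le\frac{9\eps}{2+4\eps}\le1+\frac\eps2,\qquad C\le0.7+1.4\,\eps\theta.
\end{equation}
The middle inequality is $(1-\eps)^2\ge0$. For the last one, $\theta\ge4/9$ gives
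\[
(\eps+\tfrac12)(0.7+1.4\eps\theta-C)\ge0.35-1.24\eps+1.17\eps^2>0.
\]

\begin{pro}\label{R}
We have $0\le R'\le tC\omega$, and for all $n\ge1$,
\begin{equation}\label{X}
1-\chi_n\le\check X_n\le\check X^0_n,\qquad
1-\chi_n+\frac\eps{z_n+1}\le\hat X_n\le\hat X^0_n.
\end{equation}
\end{pro}

\begin{proof}
Let $R$ be, for the moment, any $C^1$ function with $0\le R'\le tC\omega$. Define $X$ and $w$ from it, so that
\begin{equation}\label{w}
0\le w_n\le\frac{tC}{z_n(z_n+1)}.
\end{equation}
We prove (\ref{X}), and we show that $\mathcal TR:=\E X^0+UR$ satisfies the same bounds as $R$. This is enough: by (\ref{d1}), the functions $\mathcal T^n0$ converge uniformly to $\eps\partial_\theta H$ after subtraction of constants.

The upper bounds in (\ref{X}) hold because $R(y_n)$ decreases with $n$. Next,
\begin{equation}\label{dX}
\Delta X_n\ge\int_{z_n}^{z_n+1}\Big(\frac\eps z-\frac C{z(z+1)}\Big)dz.
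\end{equation}
With (\ref{C}) this gives
\[
\Delta X_n\ge\frac\eps{z_n+1/2}-\frac{1+\eps/2}{z_n(z_n+2)}
\ge\frac\eps{z_n+1}-\frac1{z_n(z_n+2)}=\frac\eps{z_n+1}+\Delta\chi_n.
\]
By (\ref{r}), $r\Delta(X-\chi)\ge z/(z+1)\ge1-\chi$. Lemma \ref{moments}(i) with $\phi=X+1-\chi$ now gives $\check X_n\ge1-\chi_n$. The lower bound for $\hat X_n=\Delta X_n+\check X_{n+1}$ follows.

By Lemma \ref{moments}(ii),
\[
(\mathcal TR)'=\E\big[\eps\theta y-w+\hat X|\check k|\big]=\E\big[\eps\theta y-w+\check X|\hat k|\big].
\]
From (\ref{k}) and (\ref{Ek}) we have
\begin{equation}\label{kk}
z(z+1)|\check k|\ge t\Big(z+\frac{2\tau^2}{1+2\eps}\Big),\qquad|\hat k|\le(2t-\eps)y.
\end{equation}
Also (\ref{X}) implies $\hat X\ge(1+2\eps)/4$, as one checks at $\eps=0$ and $\eps=1$. Hence, by (\ref{C}),
\begin{align*}
z(z+1)\big(\eps\theta y-w+\hat X|\check k|\big)&\ge t\Big(2\eps\theta-C+\frac{1+2\eps+2\tau^2}4\Big)\\
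&\ge t\,(0.05-0.25\eps+0.5\eps^2)>0.
\end{align*}
Thus $(\mathcal TR)'\ge0$. On the other hand, Lemma \ref{X0}, (\ref{kk}) and (\ref{Ey}) give
\[
(\mathcal TR)'\le\big(2tm-\eps(m-\theta)\big)\E y\le t\omega\,\frac{\eps\,(2m-\eps(m-\theta))}{\eps+1/2+x/6}.
\]
It remains to check that
\[
\big(\tfrac94-(1-\theta)\eps\big)\big(\eps+\tfrac12+\tfrac x6\big)-\big(2m-\eps(m-\theta)\big)\big(\eps+\tfrac12\big)\ge0.
\]
This expression is affine in $x$. At $x=0$ it equals $(0.05+0.1\eps)(\eps+\frac12)$. At $x=1$ it is at least $0.15-0.45\eps+0.35\eps^2>0$.
\end{proof}

\begin{lem}\label{sign}
We have $Y\ge-m$. For each $x$ there is an integer $N\ge2$ such that $Y_n>0$ if and only if $n\ge N$.
\end{lem}

\begin{proof}
Since $\check X>0$, the means $\E_nX$ increase with $n$. So $-Y_n\le\check X_n\le m$. Next, $Y_1=-\check X_1\le-1/4$, whence $Y_n\le\eps\log n-1/4$.

Suppose that $Y_n>0$. Then $n\ge2$ and $\eps>1/(4\log n)$. Checking $n=2$, $n=3$ and $n\ge4$ separately, we find $C/\eps\le9/(2+4\eps)\le n+1$. By (\ref{dX}), $\Delta X_j\ge0$ for all $j\ge n$.
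\end{proof}

\subsection{Conditional variances}

\begin{lem}\label{var}
We have $v_n\ge1-\frac5{8z_n}$ for $n\ge2$, and $v_n\ge1-\frac3{5z_n}$ for $n\ge3$. Moreover $v_2\le\frac56+\rho$.
\end{lem}

\begin{proof}
By Lemma \ref{moments}(ii), $v_n=\E_n[\check X\hat X]$. By (\ref{X}), $\check X\hat X\ge1-\frac1z-\frac\tau{z+1}$. Apply (\ref{Ey}) with $\varsigma=2/3$ for $n\ge2$, and with $\varsigma=3/4$ for $n\ge3$. This bounds $z_n(1-v_n)$ by
\[
\frac{\eps(5-2\eps)}{3\eps+2}\le\frac58\qquad\text{and}\qquad\frac{\eps(7-3\eps)}{4\eps+3}\le\frac35
\]
respectively.

For $n\ge2$, Lemma \ref{X0} and (\ref{incr}) give
\[
n(n+1)(\check X_n\hat X_n-1)\le b(2n+1+b)+\Big(1+\frac bn\Big)\Big(n+\frac12-\frac x3\Big).
\]
The right side is convex in $x$. It is at most $1.16n+0.69$ at $x=0$, and at most $1.86n+1.25$ at $x=1$. For $n\ge2$ these values do not exceed those of the concave function $n(n+1)\frac{4+5x}{3(n+x+1/2)}$. As $\chi\ge1/(z+\frac12)$, we get $\check X_n\hat X_n\le1+\frac{4+5x}3\chi_n$. By (\ref{k}) and (\ref{Ek}), $\E_2\chi\le1/(2z_2)$. Hence $v_2\le1+\frac{4+5x}{6(2+x)}=\frac56+\rho$.
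\end{proof}

\begin{pro}\label{dv}
We have $-1.75\,\omega\le v_1'\le1.28\,\omega$.
\end{pro}

\begin{proof}
Differentiating $v_1=\E Y^2$ in $x$ and using Lemma \ref{moments}(ii), we get
\begin{equation}\label{v'}
v_1'=-\Cov(Y^2,k)-2\E[Yw]-2\eps\theta\,\E\big[\check X|\hat y|\big].
\end{equation}

{\it Lower bound.} By Lemma \ref{moments}(ii), the first two terms of (\ref{v'}) add up to $\E J$, where
\[
J_n=|\check k_n|\big(v_{n+1}+(Y_n+\hat X_n)^2-Y_n^2\big)-2Y_nw_n.
\]
If $Y_n>0$, then $z_n\ge2$, and (\ref{X}) gives $z_n\hat X_n\ge\frac76+\frac23\eps\ge C$. By (\ref{w}) and (\ref{kk}), $\hat X_n|\check k_n|\ge w_n$, so $J_n\ge0$. If $Y_n\le0$, then Lemmas \ref{sign} and \ref{var} give
\[
J_n\ge-\Big(m^2-1+\frac5{8(2+x)}\Big)|\check k_n|\ge-1.04\,|\check k_n|.
\]
Now (\ref{Ek}) and $y\ge k/2$ imply
\[
\E|\check k|\le\eta-\eps\E y\le\Big(1-\frac\eps2\Big)\omega,\qquad
|\hat y|\le y-\frac\eps{2(z+1)}\le\Big(1-\frac\eps4\Big)y.
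\]
By (\ref{Ey}), $m\,\E y\le m\omega/(1+\rho)\le0.81\,\omega$. Altogether,
\[
-v_1'/\omega\le1.04\,(1-\eps/2)+1.62\,\eps(1-\eps/4)\le1.735.
\]

{\it Upper bound.} Write $p=p_1=(1-\delta)/2$ and $\bar p=1-p$. Since $r_1\ge1$, we have $0\le\delta<1$. Let $e=\hat X_1$. By Lemma \ref{X0} and (\ref{incr}), $e\le1.8$. Moreover
\[
-Y_1=\check X_1=\bar pe,\qquad v_1=\bar pv_2+p\bar pe^2.
\]
In (\ref{v'}) write $-\Cov(Y^2,k)=\eta v_1-\E[kY^2]$. For $n\ge2$ use $-k_nY_n^2-2Y_nw_n\le w_n^2/k_n$. In the last expectation of (\ref{v'}) keep only the term $n=1$. This gives
\begin{equation}\label{four}
v_1'\le\eta\bar p\,v_2+p\bar pe^2(\eta-\bar pk_1)+2p\bar pe\big(w_1-\eps\theta|\hat y_1|\big)+\bar p\,\E_2[w^2/k].
\end{equation}
We estimate the four terms in turn.

By (\ref{r}), $\eps\ge z_1p/\bar p$. So (\ref{k}) gives $k_1\le(2-\rho p/\bar p)\omega$. Also $\E_2k\le\rho\omega$ by (\ref{Ek}). Since $\eta=pk_1+\bar p\,\E_2k$,
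\[
\eta\bar p\le\big(2p\bar p-\rho p^2+\rho\bar p^2\big)\omega=\Big(\frac{1-\delta^2}2+\rho\delta\Big)\omega.
\]

Next, $\eta\le t\omega$ and $k_1\ge\frac32t\omega$. So the second term is at most
\[
0.81\,(1-\tfrac32\bar p)^+\omega=0.2025\,(1-3\delta)^+\omega.
\]

By (\ref{Ey}), $\E_2y\le0.6/z_2$, so $|\hat y_1|\ge1.4/(z_1z_2)$. By (\ref{C}) and (\ref{w}),
\[
w_1-\eps\theta|\hat y_1|\le\frac{0.7}{z_1z_2}=0.7(1-\rho)\omega.
\]
So the third term is at most $0.63(1-\rho)(1-\delta^2)\omega$.

Finally, (\ref{k}), (\ref{w}) and $C\le3/2$ give $w^2/k\le\frac98\chi/(z+\frac12)^2$. So the fourth term is at most
\[
\frac{9\bar p}{16(2+x)(5/2+x)^2}\le0.045\,\bar p\,\omega=0.0225(1+\delta)\omega.
\]

Now insert $v_2\le\frac56+\rho$. For $\frac12\le\rho\le\frac23$ we have $(\frac56+\rho)\rho\le1$ and $\frac12(\frac56+\rho)+0.63(1-\rho)\le0.982$. Thus (\ref{four}) yields
\[
v_1'/\omega\le0.982(1-\delta^2)+\delta+0.2025(1-3\delta)^++0.0225(1+\delta).
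\]
For $\delta\le1/3$ the right side is $1.207+0.415\delta-0.982\delta^2<1.26$. For $\delta\ge1/3$ it is $1.0045+1.0225\delta-0.982\delta^2<1.28$.
\end{proof}

\subsection{End of the proof}

We compare both terms of the integrand in (\ref{main}) with
\[
L=\E Y^+=\E Y^->0.
\]

\begin{lem}\label{third}
We have $\kappa_1(X)\ge(3.57-0.47x)L$.
\end{lem}

\begin{proof}
Let $N$ be as in Lemma \ref{sign}, and let $d=\E_NY>0$. Then $L=d\,\mathbb P(a\ge N)$. Provided that $\kappa_N(X)\ge0$, the inequality of the means gives
\begin{equation}\label{tail}
\frac{\E(Y^+)^3}L=3v_N+d^2+\frac{\kappa_N(X)}d\ge3v_N+3\Big(\frac{\kappa_N(X)}2\Big)^{2/3}.
\end{equation}

{\it Case (i): $N\ge3$.} For $n\ge3$ we have $\frac{17}{24}\le\check X_n\le1+\frac{0.43}3$ and $3v_{n+1}\ge2.55$. The concave function $u(2.55-u^2)$ exceeds $1.42$ at both ends of this interval. By Lemma \ref{moments}(iii), $\kappa_N(X)\ge1.42$, so the last term of (\ref{tail}) exceeds $2.38$. Also
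\[
3v_N\ge3-\frac{1.8}{3+x}\ge2.4+0.15x,\qquad\E(Y^-)^3\le m^2L\le(1.21+0.62x)L.
\]
The claim follows, since $\kappa_1(X)=\E(Y^+)^3-\E(Y^-)^3$.

{\it Case (ii): $N=2$.} For $n\ge2$ we have $\frac7{12}\le\check X_n\le1.215$ and $3v_{n+1}\ge2.4$. In the same way $\kappa_2(X)\ge1.12$, so the last term of (\ref{tail}) exceeds $2.03$. Also $3v_2\ge2.06$. Since $Y_2>0$, we have $|Y_1|<\Delta X_1\le\log2<0.7$. Hence $\kappa_1(X)\ge(2.06+2.03-0.49)L=3.6L$.
\end{proof}

\begin{lem}\label{cov}
We have $3\Cov(X,S(y))\ge-(3.55-0.46x)L$.
\end{lem}

\begin{proof}
Write $\Cov(X,S(y))=\E[Y^+S(y)]-\E[Y^-S(y)]$. By Lemma \ref{sign}, every value of $y$ on $\{Y>0\}$ is smaller than every value of $y$ on $\{Y<0\}$. Therefore
\[
\Cov(X,S(y))\ge-L\int_0^{y_1}(S')^+.
\]
By (\ref{main}), Lemma \ref{BV} applies with $\psi=S'$ and $f=v_1'$. It gives
\[
3\int_0^{y_1}(S')^+\le\int_0^{y_1}(4f^++2f^-)+\int_{y_1}^1(f^++2f^-).
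\]
At each point one of $f^+$ and $f^-$ vanishes. So by Proposition \ref{dv} the two integrands are at most $5.12\,\omega$ and $3.5\,\omega$. The right side is thus at most
\[
3.5\log2+1.62\log\frac{2+x}{1+x}.
\]
This convex function of $x$ is less than $3.55$ at $x=0$ and less than $3.09$ at $x=1$.
\end{proof}

By Lemmas \ref{third} and \ref{cov}, the integrand in (\ref{main}) is at least $0.01L>0$ at every $x$. This proves Theorem \ref{thm-P}. \hfill$\Box$

\section{Khintchine spectrum}

Let $\langle\cdot,\cdot\rangle$ be the inner product defined by the Hessian of $P$, so that $\langle\partial_0,\partial_1\rangle=\partial_0\partial_1P$. Put $\sigma_i=(\partial_i^2P)^{1/2}$ for $i=0,1$.

\subsection{Comparison of the two variances}

\begin{lem}\label{sigma}
On $D_+$ we have $\sigma_1-\sigma_0\le0.155$.
\end{lem}

\begin{proof}
Let $K$ and $G$ be as in (\ref{K}). By (\ref{G}) and (\ref{Ey}), $-0.03\,\omega\le G\le\frac23\omega$. Put $K_1(v)=\int_0^v(K')^-$. By Lemma \ref{BV}, $0\le K_1\le\frac49\log2<0.31$. So the standard deviation of $K_1(y)$ is at most $0.155$.

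Let $M^{(i)}$ be the sequence $M$ of \S3.1 for $\partial=\partial_i$. The sequence
\[
M^{(0)}-M^{(1)}-K_1(y)=-\log(1+x/a)-(K+K_1)(y)
\]
is increasing. By (\ref{X}) with $\theta=1$ and Lemma \ref{moments}(ii), its covariance with $M^{(1)}$ is non-negative. Hence
\[
\Cov(M^{(0)},M^{(1)})\ge\Var M^{(1)}-0.155\,(\Var M^{(1)})^{1/2}.
\]
Integrating against $\mu$, we obtain $\sigma_0\sigma_1\ge\langle\partial_0,\partial_1\rangle\ge\sigma_1^2-0.155\,\sigma_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-K}}

All quantities are now evaluated at $(t(\xi),q(\xi))$, and primes denote derivatives in $\xi$. Put $\ell=\partial_1P$ and $s=-2t'$. The tangent vector of this curve is $\Gamma=q'\partial_0+s\partial_1$. As in \cite[Sections 4.4 and 5.2]{FLWW}, we differentiate (\ref{system}) to get
\begin{equation}\label{first}
s\ell=q,\qquad\langle\Gamma,\partial_0\rangle=1.
\end{equation}
Differentiating $s\ell=q$ then gives
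\begin{equation}\label{second}
2\ell\,t''=s\langle\Gamma,\partial_1\rangle-q'=s^2\sigma_1^2-q'^2\sigma_0^2=\langle\Gamma,\Gamma\rangle-2q'.
\end{equation}

Let $\xi$ be any zero of $t''$. By (\ref{second}), $q'>0$ and $q'\sigma_0=|s|\sigma_1$. The second equation of (\ref{first}) becomes
\begin{equation}\label{zero}
1=|s|\sigma_0\sigma_1+s\langle\partial_0,\partial_1\rangle.
\end{equation}

{\it Step 1: $\xi>\xi_0$.} Suppose that $s\le0$. By (\ref{system}), (\ref{first}) and (\ref{trivial}), $|s|=-P/(\xi\ell)\le2/\xi$. Then (\ref{zero}) and Lemma \ref{left} give
\[
1\le\frac{|s|}2\big(\sigma_0^2+\sigma_1^2-2\langle\partial_0,\partial_1\rangle\big)\le\frac{(\partial_1-\partial_0)^2P}{\xi}<\frac{\partial_0P}\xi=1,
\]
a contradiction. So $s>0$ and $q>0$. Hence $\xi>\xi_0$ and $(t,q)\in D_+$.

{\it Step 2: the direction of $\Gamma$.} We have $\Gamma=(q'+s)\partial_\theta$, where
\[
\theta=\frac s{q'+s}=\frac{\sigma_0}{\sigma_0+\sigma_1}<1.
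\]
Since $q<1$ and $\ell\ge\xi>\xi_0$, (\ref{zero}) gives
\[
\sigma_0\sigma_1\ge\frac1{2s}=\frac\ell{2q}>\frac{\xi_0}2>0.49.
\]
Suppose that $\sigma_0<\frac45\sigma_1$. Then $\sigma_1<0.775$ by Lemma \ref{sigma}, and $\sigma_0\sigma_1<\frac45(0.775)^2<0.49$, a contradiction. Hence $\theta\ge4/9$.

{\it Step 3: $t'''(\xi)>0$.} At $\xi$ we have $s'=0$, so $\Gamma'=q''\partial_0$ and $\langle\Gamma,\Gamma'\rangle=q''$. Differentiating the last expression in (\ref{second}) and applying Theorem \ref{thm-P}, we get
\[
2\ell\,t'''(\xi)=(q'+s)^3\partial_\theta^3P+2\langle\Gamma,\Gamma'\rangle-2q''=(q'+s)^3\partial_\theta^3P>0.
\]

Thus $t''$ has positive derivative at each of its zeros, so it has at most one zero. It has one by Proposition \ref{known}(ii). This zero is the required $\xi_*$. \hfill$\Box$

\section{Lyapunov spectrum}

We finally prove Theorem \ref{thm-L}. Let $p(t)=P(t,0)$ and $\beta=-p'(t)$, so that $dt/d\beta=-1/p''(t)<0$. By Proposition \ref{known}(iii), $\tilde t'(\beta)=-p(t)/\beta^2$. Differentiating again gives the known formula (compare \cite{IK,JPV})
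\[
\tilde t''(\beta)=\frac{F(t)}{\beta^3p''(t)},\qquad F=2pp''-(p')^2.
\]
For $t\ge1$, that is for $\beta\le\lambda_0$, we have $p\le0$ and hence $F<0$. For $1/2<t<1$ we have $p>0$, and Theorem \ref{thm-P} with $q=0$ and $\theta=1$ gives $p'''<0$. Therefore
\[
F'=2pp'''<0\qquad\text{on }(1/2,1).
\]
As a function of $\beta$, $F$ is thus negative on $(\gamma_0,\lambda_0]$ and has positive derivative on $(\lambda_0,\infty)$. By Proposition \ref{known}(iii) it takes a positive value. So it has a unique zero $\beta_*>\lambda_0$, and $\tilde t'''(\beta_*)>0$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{EJ} B. Efron and I. M. Johnstone, {\it Fisher's information in terms of the hazard rate}, Ann. Statist. {\bf 18} (1990), 38--62.

\bibitem{FJLR} A.-H. Fan, T. Jordan, L.-M. Liao and M. Rams, {\it Multifractal analysis for expanding interval maps with infinitely many branches}, Trans. Amer. Math. Soc. {\bf 367} (2015), 1847--1870.

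\bibitem{FLWW} A.-H. Fan, L.-M. Liao, B.-W. Wang and J. Wu, {\it On Khintchine exponents and Lyapunov exponents of continued fractions}, Ergodic Theory Dynam. Systems {\bf 29} (2009), 73--109; arXiv:0802.3433.

\bibitem{HMU} P. Hanus, R. D. Mauldin and M. Urba\'nski, {\it Thermodynamic formalism and multifractal analysis of conformal infinite iterated function systems}, Acta Math. Hungar. {\bf 96} (2002), 27--98.

\bibitem{Io} G. Iommi, {\it Multifractal analysis of the Lyapunov exponent for the backward continued fraction map}, Ergodic Theory Dynam. Systems {\bf 30} (2010), 211--232.

\bibitem{IJ} G. Iommi and T. Jordan, {\it Multifractal analysis of Birkhoff averages for countable Markov maps}, Ergodic Theory Dynam. Systems {\bf 35} (2015), 2559--2586.

\bibitem{IK} G. Iommi and J. Kiwi, {\it The Lyapunov spectrum is not always concave}, J. Stat. Phys. {\bf 135} (2009), 535--546.

\bibitem{IKr} M. Iosifescu and C. Kraaikamp, {\it Metrical Theory of Continued Fractions}, Kluwer, Dordrecht, 2002.

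\bibitem{JPV} O. Jenkinson, M. Pollicott and P. Vytnova, {\it How many inflections are there in the Lyapunov spectrum?}, Comm. Math. Phys. {\bf 386} (2021), 1383--1411.

\bibitem{KS} M. Kesseb\"ohmer and B. O. Stratmann, {\it A multifractal analysis for Stern--Brocot intervals, continued fractions and Diophantine growth rates}, J. Reine Angew. Math. {\bf 605} (2007), 133--163.

\bibitem{Ma} L. Ma, {\it Counting the Lyapunov inflections in piecewise linear systems}, arXiv:2005.10967.

\bibitem{MU} R. D. Mauldin and M. Urba\'nski, {\it Graph Directed Markov Systems}, Cambridge University Press, Cambridge, 2003.

\bibitem{May} D. H. Mayer, {\it On the thermodynamic formalism for the Gauss map}, Comm. Math. Phys. {\bf 130} (1990), 311--333.

\bibitem{PW} M. Pollicott and H. Weiss, {\it Multifractal analysis of Lyapunov exponent for continued fraction and Manneville--Pomeau transformations and applications to Diophantine approximation}, Comm. Math. Phys. {\bf 207} (1999), 145--171.

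\bibitem{Wa} X.-J. Wang, {\it Multifractal analysis of the power-2-decaying Gauss-like expansion}, arXiv:2404.17414.

\bibitem{Wi} E. Wirsing, {\it On the theorem of Gauss--Kusmin--L\'evy and a Frobenius-type theorem for function spaces}, Acta Arith. {\bf 24} (1974), 507--528.

\end{thebibliography}

\end{document}
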